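# Wilks' test for block independence under heavy tails: a sharp universality criterion and the limit laws beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the likelihood ratio statistic for a block-diagonal covariance matrix, for data built from i.i.d. standardized entries $\xi$. Its null distribution is asymptotically the same as for Gaussian data, uniformly over all dimensions $p\le n$ and all block structures, if and only if $x^3\mathbb P(|\xi|>x)\to0$. We also find the limit laws beyond this threshold: a non-Gaussian infinitely divisible law for exactly cubic tails, and a normal law on a larger scale for tail index in $(2,3)$. For $p=n$ we show that the threshold moves by the factor $(\log x)^{1/4}$.

## 1. Introduction

Let $\xi$ be a real random variable with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$, and put $\bar F(x)=\mathbb P(|\xi|>x)$. Let $X=(x_{ij})$ be a $p\times n$ matrix of independent copies of $\xi$. A *design* is a tuple $\pi=(p_1,\dots,p_q)$ of positive integers with $q\ge2$ and $p=\sum_a p_a\le n$. It splits the rows of $X$ into blocks $X^{(1)},\dots,X^{(q)}$. Wilks' statistic is
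$$
V=\frac{\det(XX^\top)}{\prod_{a=1}^q\det(X^{(a)}X^{(a)\top})},
$$
with $V=0$ if $XX^\top$ is singular. It is unchanged when $X$ is replaced by $\Sigma^{1/2}X$ with $\Sigma$ block diagonal and positive definite. So it is the statistic $V_n$ of Dörnemann [1] under the null hypothesis.

Write $V^G$ for the statistic when $\xi$ is standard normal, and set
$$
\mu=\mathbb E\log V^G,\qquad \sigma^2=\operatorname{Var}\log V^G,\qquad
\mathrm{Kol}_n(\pi)=\sup_t|\mathbb P(V\le t)-\mathbb P(V^G\le t)|.
$$

### Previous results

**General blocks.** For Gaussian data, central limit theorems for $\log V$ were proved in [2, 3]. Dörnemann [1] showed that the same CLT holds if $\xi$ is continuous with $4+\delta$ moments. She assumes $\sup p/n<1$, $\inf q\min_a p_a/n>0$ and $\max_a p_a\le\eta p$ for some $\eta<1$.

Bao, Hu, Xu and Zhang [4] allowed unbalanced blocks and general linear spectral statistics. For $\log V$ they assume $p/n\to y\in(0,1)$, $p-\max_a p_a\ge cn$, and either all moments, or $4+\delta$ moments and continuity.

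**Blocks of size one.** Here $V=\det R$, where $R$ is the sample correlation matrix. The following results are set in the framework of regularly varying tails with index $\alpha$.

- Heiny and Parolya [5] proved the CLT for symmetric $\xi$ with $\alpha\in(3,4)$.
- Li, Pan, Xie and Zhou [6] showed that $x^3\bar F(x)\to0$ is necessary and sufficient for the universal CLT for linear spectral statistics of $R$, when $p/n\to y\in(0,\infty)\setminus\{1\}$. They conjectured a CLT with a different normalization for $\alpha<3$.
- Li, Liu, Xie and Zhou [7] proved the CLT for $\log\det R$ under the same tail condition when $p/n\to y\in(0,1]$. For $n-p\le n^{1-\delta}$ they weakened it to $x^3\bar F(x)=O((\log x)^{1/4-\varepsilon})$, which they believed to be nearly optimal.

Beyond the cubic threshold, limit laws are known for the quadratic statistic $\operatorname{tr}R^2$; see Heiny, Hu and Seo [8] and Chen, Pan and Wang [9].

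### New results

**Theorem 1.** As $n\to\infty$,
$$
\max_\pi \mathrm{Kol}_n(\pi)\to0\quad\Longleftrightarrow\quad \lim_{x\to\infty}x^3\,\mathbb P(|\xi|>x)=0 .
$$
The maximum is over all designs with $2\le p\le n$.

Thus the moment assumption of [1] is replaced by the optimal one, and continuity and all conditions on the design are removed. Neither symmetry nor regular variation is assumed. Every distributional limit theorem for $\log V^G$, including that of [1], transfers to $\log V$.

Sufficiency follows from a finer criterion. Put
$$
\rho_t=\mathbb E\big[\xi^2\min(1,\xi^2/t)\big],\qquad \lambda_n=\sqrt n\,\rho_n\max_{1\le k\le n}\sqrt k\,\rho_k .
$$

**Theorem 2.** Suppose $\mathbb E|\xi|^s<\infty$ for some $s>2$. Then $\mathrm{Kol}_n(\pi)\to0$ along every sequence of designs with $\lambda_n=o(1+\sigma)$. The same holds for $p\le n-1$ if the rows are centred by their sample means in both $V$ and $V^G$.

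Integration by parts gives
$$
\rho_t=\frac4t\int_0^{\sqrt t}y^3\bar F(y)\,dy+2\int_{\sqrt t}^\infty y\bar F(y)\,dy. \tag{1}
$$
So $x^3\bar F(x)\to0$ implies $\lambda_n\to0$. Applying Theorem 2 to the worst design for each $n$ proves sufficiency in Theorem 1. If $\sigma^2\asymp\log n$, then (1) shows that $x^3\bar F(x)=o((\log x)^{1/4})$ is enough. This improves the near-singular result of [7].

To describe the failure of universality, let
$$
N=\sum_{a<b}p_ap_b,\qquad \Theta_n=nN\bar F(\sqrt n)^2,
$$
$$
\ell(y)=-\log(1-y),\qquad f_\theta(y)=(1-y)^{\mathrm i\theta}-1+\mathrm i\theta y .
$$
For $2<\alpha\le3$, let $\Pi_\alpha$ be the measure on $(0,1)$ with $\Pi_\alpha((u,1))=((1-u)/u)^{\alpha/2}$. Put
$$
\mathcal I_\alpha(f)=\iint f(uv)\,\Pi_\alpha(du)\Pi_\alpha(dv),\qquad a_\alpha=\mathcal I_\alpha\big(y\mapsto\ell(y)-y\big),\qquad v_\alpha=\mathcal I_\alpha(\ell^2).
$$
Both constants are finite and positive.

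**Theorem 3.** Suppose $N/n^2\to\nu>0$.

**(a)** Let $\limsup p/n<1$, $\sigma\to\sigma_\infty$ and $x^3\bar F(x)\to\beta\in(0,\infty)$. Then $\log V-\mu$ converges in distribution to the non-Gaussian infinitely divisible law with characteristic function
$$
\exp\{-\sigma_\infty^2\theta^2/2+\nu\beta^2\,\mathcal I_3(f_\theta)\}.
$$

**(b)** Let $\limsup p/n<1$. Let $\bar F$ be regularly varying with index $-\alpha$, where $2<\alpha\le3$, and let $x^3\bar F(x)\to\infty$. Then there are constants $b_n=\mu-(a_\alpha+o(1))\Theta_n$ such that
$$
\frac{\log V-b_n}{\sqrt{v_\alpha\Theta_n}}\Rightarrow\mathcal N(0,1).
$$

**(c)** Let $p=n$ and $x^3\bar F(x)\sim\beta(\log x)^{1/4}$ with $\beta>0$. Then
$$
\frac{\log V-\mu}{\sigma}\Rightarrow\mathcal N(-a_3\nu\beta^2/2,\;1).
$$

To my knowledge, Theorem 3 is new even for $\log\det R$. Part (b) confirms the conjecture of [6] for the log-determinant with $2<\alpha<3$. Part (c) shows that the condition $o((\log x)^{1/4})$ is sharp. The centring $b_n$ is defined as an expectation and is evaluated only to the order shown. Infinite variance is not treated.

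### Method and conventions

We use Girko's method of perpendiculars, as do [1, 5, 7]. As in [5], we split each self-normalized quadratic form into diagonal and off-diagonal parts. There are two new ingredients. Lemma 1 controls the diagonals of the random projections at every rank, without resolvents or singular value bounds. Proposition 5 shows that the non-universal part of each step comes from one pair of large entries in a common column.

We use the following known results.

- **Burkholder's inequality.** For martingale differences and $s\ge2$, $\|\sum Y_j\|_s^2\le C_s\sum\|Y_j\|_s^2$.
- **The Efron–Stein inequality.** If $Y$ is a function of independent variables and $Y_i$ does not depend on the $i$th one, then $\operatorname{Var}Y\le\sum_i\mathbb E(Y-Y_i)^2$.
- **Tikhomirov's theorem [10].** If $\xi$ is non-degenerate and $p\le(1-c_0)n$, then $\mathbb P(\lambda_{\min}(XX^\top)\le cn)\le e^{-cn}$ for large $n$, where $c=c(\xi,c_0)>0$.
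- Karamata's theorem and Potter's bounds [11].

The positive constants $c,C$ may change from line to line and do not depend on $n$ or the design. In Sections 2–6 we fix $s\in(2,3]$ with $\mathbb E|\xi|^s<\infty$. For $t\ge1$,
$$
\frac{3}{4t}\le\rho_t\le Ct^{1-s/2}. \tag{2}
$$
The lower bound follows from $t\rho_t\ge\rho_1$ and $y\min(1,y)\ge y-1/4$. We use the convention $e^{\mathrm i\theta\log0}=0$, also when $\theta=0$.

## 2. Perpendiculars and their projections

Order the blocks so that $p_1$ is the largest. Let $\mathbf x_1,\dots,\mathbf x_p$ be the rows, and let $\mathbf x_i^*$ be auxiliary independent standard Gaussian vectors.

For a set $I$ of rows, build a subspace by going through $i\in I$ in increasing order. Add $\mathbf x_i$ if it is not yet in the subspace, and add $\mathbf x_i^*$ otherwise. Let $P_I$ be the projection onto the orthogonal complement. Almost surely $P_I$ has rank $n-|I|$. By induction, $I'\subset I$ implies $P_I\preceq P_{I'}$. The law of $P_I$ is invariant under permutations of the coordinates.

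Let $P_i$ be the projection for all rows before $i$. Let $Q_i$ be the projection for the earlier rows in the block of $i$. If $k_i$ is the number of rows in earlier blocks, their ranks are $m_i=n-i+1$ and $m_i'=m_i+k_i$. Note that $\sum_i k_i=N$. The base-times-height formula gives
$$
\log V=\sum_{i=1}^pL_i,\qquad L_i=\log\frac{\mathbf x_i^\top P_i\mathbf x_i}{\mathbf x_i^\top Q_i\mathbf x_i},
$$
where $L_i=-\infty$ if $P_i\mathbf x_i=0$. For $i\le p_1$ we have $L_i\in\{0,-\infty\}$.

If row $i>p_1$ is Gaussian, then $e^{L_i}$ is $\mathrm{Beta}(m_i/2,k_i/2)$, whatever the earlier rows are. Since $p_1$ is the largest block, $n-m_i\le2k_i$ and $m_i'\ge n/2$ for $i>p_1$. With $\psi$ the digamma function, it follows that
$$
\sigma^2=\sum_{i>p_1}\big(\psi'(m_i/2)-\psi'(m_i'/2)\big)\asymp\sum_{i>p_1}\Big(\frac1{m_i}-\frac1{m_i'}\Big)\asymp\sum_{i>p_1}w_i,
\qquad w_i=\frac1{m_i}-\frac1n . \tag{3}
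$$

For the centred statistic, start every subspace from the line through $(1,\dots,1)$. Then $m_i=n-i$, and Sections 2–4 need no other change.

For a projection $P$ of rank $m\ge1$, define
$$
w=\frac1m-\frac1n,\qquad d_j=\frac nmP_{jj}-1,\qquad \Delta_P=\frac1n\sum_jd_j^2=\frac n{m^2}\sum_jP_{jj}^2-1 .
$$
Note that $\sum_jd_j=0$.

**Lemma 1.** If $P=P_I$ has rank $m\ge1$, then $\mathbb E\Delta_P\le C\sum_{k=m+1}^n\rho_k/k$.

*Proof.* Fix a projection $P$ of rank $k\ge2$ and an index $j$ with $P_{jj}>0$. Let $u$ be the $j$th column of $P$, scaled to unit length. Adding a row $\mathbf x=(x_1,\dots,x_n)$ multiplies $P_{jj}$ by at most $1-z$, where
$$
Y=u\cdot\mathbf x,\qquad z=Y^2/\mathbf x^\top P\mathbf x\in[0,1],
$$
and $z=0$ if $P\mathbf x=0$.

Let $\hat x_h$ be $x_h1_{\{x_h^2\le k\}}$ minus its mean, and let $W=\sum_hu_h\hat x_h$. Then
$$
\gamma:=\mathbb E\hat x_1x_1=\mathbb EYW\in[1-\rho_k,1],\qquad \mathbb E\hat x_1^2\le1,\qquad \mathbb E\hat x_1^2x_1^2\le2k\rho_k+2 .
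$$
For $0\preceq U\preceq\mathrm{Id}$, expanding gives
$$
\begin{aligned}
\mathbb E[W^2\,\mathbf x^\top U\mathbf x]
&=\mathbb E\hat x_1^2\sum_{h\ne h'}u_h^2U_{h'h'}+\mathbb E\hat x_1^2x_1^2\sum_hu_h^2U_{hh}+2\gamma^2\sum_{h\ne h'}u_hu_{h'}U_{hh'}\\
&\le\operatorname{tr}U+2k\rho_k+4 .
\end{aligned}
$$

Put $z'=2YW/k-W^2\mathbf x^\top P\mathbf x/k^2$. Completing the square shows $z'\le z$, and clearly $z'\le2|YW|/k$. Since $2z-z^2$ increases on $[0,1]$,
$$
2z-z^2\ge2z'_+-(z'_+)^2\ge2z'-4Y^2W^2/k^2 .
$$
Use the moment bound with $U=P$ and $U=uu^\top$, and then (2). This gives
$$
\mathbb E(1-z)^2\le1-\frac2k+\frac{16\rho_k}k+\frac{28}{k^2}\le\Big(1-\frac1k\Big)^2\Big(1+\frac{C\rho_k}k\Big).
$$
The initial projection has constant diagonal. Iterating down to rank $m$ therefore gives
$$
\mathbb EP_{jj}^2\le(m/n)^2\exp\Big(C\sum_{k=m+1}^n\rho_k/k\Big).
$$
The sum is bounded by (2), and the lemma follows. ∎

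In particular, if $P_I$ has rank at least $m$ and $w=1/m-1/n$, then
$$
\rho_n\,\mathbb E\Delta_{P_I}\le C\lambda_nw\sqrt{m/n},\qquad \mathbb E\Delta_{P_I}\le Cwm^{1-c}. \tag{4}
$$
Both bounds use $\sum_{k=m+1}^nk^{-1-\delta}\le C(m^{-\delta}-n^{-\delta})\le Cwm^{1-\delta}$ for $0<\delta\le1$.

## 3. One step

Fix a deterministic projection $P$ of rank $m\ge1$, and let $\mathbf x$ be a row. Put $S=|\mathbf x|^2/n$, $T=1/\max(S,1/2)$ and
$$
H=\frac1m\sum_{j\ne k}P_{jk}x_jx_k,\qquad D=\frac Tn\sum_jd_jx_j^2,\qquad Z=D+TH=T\Big(\frac{\mathbf x^\top P\mathbf x}m-S\Big).
$$
Let $g(z)=\log(1+z)-z$, and define
$$
\mathcal E=\{\mathbf x^\top P\mathbf x\ge m/2,\ S\ge1/2\},\qquad \Lambda=Z+g(Z)1_{\mathcal E},\qquad \eta=\rho_n\Delta_P .
$$
On $\mathcal E$ we have $\Lambda=\log(\mathbf x^\top P\mathbf x/m)-\log S$. We add a subscript $P$ when needed.

**Lemma 2.** The following bounds hold.

1. $\|H\|_s\le C\sqrt w$ and $\mathbb P(\mathcal E^c)\le Cm^{-s/2}$.
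2. $\mathbb E[(1+S)D^2]\le C\eta$, $\ \mathbb E[H^2|T-1|]\le Cwn^{-c}$, and $|\mathbb EZ|\le Cn^{2-s}/m$.
3. $\mathbb E(\Lambda-H)^2\le C(\eta+wm^{-c})$.
4. $|\mathbb E\Lambda+w|\le C(\eta+\sqrt{w\eta}+m^{-1-c})$.

*Proof.* **Part 1.** We have $m^{-2}\sum_{j\ne k}P_{jk}^2=w-\Delta_P/n$. Hence
$$
\mathbb EH^2=2(w-\Delta_P/n), \tag{5}
$$
and two applications of Burkholder's inequality give the bound on $\|H\|_s$.

If weights $a_j\in[0,1/m]$ sum to one, then $\mathbb P(\sum a_jx_j^2<3/4)\le e^{-cm}$. To see this, truncate $x_j^2$ at a large constant and apply Hoeffding's inequality. Together with $\mathbb P(|H|>1/4)\le Cm^{-s/2}$, this bounds $\mathbb P(\mathcal E^c)$.

**Part 2.** If $y_1,\dots,y_n$ are exchangeable, then $\sum d_j=0$ gives $\mathbb E\sum d_jy_j=0$ and
$$
\mathbb E\Big(\sum_jd_jy_j\Big)^2=(\mathbb Ey_1^2-\mathbb Ey_1y_2)\sum_jd_j^2\le2n\Delta_P\,\mathbb Ey_1^2 . \tag{6}
$$
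In particular $\mathbb ED=0$. Take $y_j=\sqrt{1+S}\,Tx_j^2/n$. Since $(1+S)T\le3$ and $Tx_1^2/n\le\min(1,2x_1^2/n)$, we get $\mathbb Ey_1^2\le6\rho_n/n$. This proves the first bound.

Next, $|T-1|\le\min(1,2|S-1|)$, and $\mathbb E|S-1|\le Cn^{-c}$ by the von Bahr–Esseen inequality. Hölder's inequality gives the second bound.

For the third, exchangeability gives $|\mathbb EZ|=|\mathbb ETH|\le(n/m)|\mathbb ETx_1x_2|$. Since $\mathbb E\xi=0$, we may replace $T$ in the last expectation by the second difference
$$
T-T|_{x_1=0}-T|_{x_2=0}+T|_{x_1=x_2=0}.
$$
This is always bounded. When $\sum_{j\ge3}x_j^2\ge n/2$, its absolute value is at most
$$
\int_0^{x_1^2/n}\!\!\int_0^{x_2^2/n}\frac{2\,du\,dv}{(1/2+u+v)^3}\le C\min(1,x_1^2/n)\min(1,x_2^2/n)\le C\Big(\frac{|x_1x_2|}n\Big)^{s-1}.
$$
The complementary event is independent of $(x_1,x_2)$ and exponentially unlikely. So $|\mathbb ETx_1x_2|\le Cn^{1-s}$.

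**Parts 3 and 4.** On $\mathcal E$ we have $1+Z\ge1/(2S)$. Treating $Z\ge-1/2$ and $Z<-1/2$ separately, we find that on $\mathcal E$
$$
g(Z)^2+|g(Z)+Z^2/2|\le C\log^2(e+S)\min(Z^2,|Z|^s)\le C\big((1+S)D^2+|H|^s\big).
$$
The right side has expectation at most $C(\eta+wm^{-c})$. Part 3 follows because $\Lambda-H=D+(T-1)H+g(Z)1_{\mathcal E}$.

Moreover,
$$
|Z^21_{\mathcal E}-H^2|\le C\big(D^2+|DH|+H^2|T-1|+H^21_{\mathcal E^c}\big).
$$
By parts 1 and 2 and Hölder's inequality, this has expectation at most $C(\eta+\sqrt{w\eta}+wm^{-c})$. Part 4 now follows from (5), the bound on $\mathbb EZ$, and $\Delta_P/n\le4\eta/3$. ∎

## 4. Proof of Theorem 2

Write $\mathbb E_x$ for expectation over the current row only. Let $\varphi_i$ be the value of $\mathbb Ee^{\mathrm i\theta L_i}$ for Gaussian data, and let $\epsilon_i=\mathbb E|\mathbb E_xe^{\mathrm i\theta L_i}-\varphi_i|$. Conditioning on one row at a time gives
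$$
|\mathbb Ee^{\mathrm i\theta\log V}-\mathbb Ee^{\mathrm i\theta\log V^G}|\le\sum_i\epsilon_i . \tag{7}
$$

**Step 1: comparison for one row.** Fix $i>p_1$ and drop it from the notation. Put
$$
\Lambda=\Lambda_P-\Lambda_Q,\qquad H=H_P-H_Q,\qquad \eta=\eta_P+\eta_Q .
$$
Outside an event of conditional probability $Cm^{-s/2}$, we have $L=\log(m/m')+\Lambda$.

The function $e_\theta(y)=e^{\mathrm i\theta y}-\mathrm i\theta y$ satisfies $|e_\theta'(y)|\le\theta^2|y|$. Since $\mathbb E_xH=0$, Lemma 2 and Cauchy–Schwarz give
$$
\begin{aligned}
&\Big|\mathbb E_xe^{\mathrm i\theta\Lambda}-\mathbb E_xe^{\mathrm i\theta H}+\mathrm i\theta\Big(\frac1m-\frac1{m'}\Big)\Big|\\
&\qquad\le C(|\theta|+\theta^2)(\eta+\sqrt{w\eta})+C|\theta|m^{-1-c}+C\theta^2wm^{-c}.
\end{aligned}\tag{8}
$$
The same bound holds for a Gaussian row with the same $P,Q$. Indeed, the Gaussian value of $\rho_n$ is at most $3/n\le4\rho_n$.

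Now replace the coordinates in $H$ by Gaussian ones, one at a time (Lindeberg's method). The form $H$ is affine in $x_j$. The coefficient of $x_j$ has squared $L^s$ norm at most $C\iota_j$, where
$$
\iota_j=P_{jj}(1-P_{jj})/m^2+Q_{jj}(1-Q_{jj})/m'^2 .
$$
The first two moments match, so $\mathbb E_xe^{\mathrm i\theta H}$ changes by at most $C|\theta|^s\sum_j\iota_j^{s/2}$.

We have $\sum_j\iota_j\le2w$. Also $P_{jj}(1-P_{jj})\le\frac mn(1-\frac mn)+\frac mn|d_j|$, and likewise for $Q$. Therefore
$$
\max_j\iota_j\le\frac{2w}n+\frac{\sqrt{\Delta_P}+\sqrt{\Delta_Q}}{m\sqrt n}.
$$
By (4) and $w\ge1/(mn)$, this has expectation at most $Cwm^{-c}$. By Jensen's inequality, the expected replacement error is at most
$$
C|\theta|^sw^{s/2}m^{-c}. \tag{9}
$$

Take $\theta=t/\sigma$ with $t$ fixed. Combining (4), (8), (9) and $w_i\le C\sigma^2$, we obtain
$$
\epsilon_i\le C_t\Big[\Big(\frac1\sigma+\frac1{\sigma^2}\Big)(\lambda_n+\sqrt{\lambda_n})\,w_i\Big(\frac{m_i}n\Big)^{1/4}+\frac{w_i}{\sigma^2}m_i^{-c}+\Big(1+\frac1\sigma\Big)m_i^{-1-c}\Big]. \tag{10}
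$$
For $i\le p_1$ we simply have $\epsilon_i=\mathbb P(P_i\mathbf x_i=0)\le Cm_i^{-s/2}$.

**Step 2: rows with $m_i>m_0$.** Fix a large integer $m_0$. By (3) and $w_i\le1/m_i$,
$$
\sum_{i>p_1}w_i(m_i/n)^{1/4}\le C\min(1,\sigma^2).
$$
By Cauchy–Schwarz and $1/w=m+m^2/(n-m)$,
$$
\sum_{i>p_1,\ m_i>m_0}m_i^{-1-c}\le C\sigma\Big(\sum_{m_0<m<n}\Big[m^{-1-2c}+\frac{m^{-2c}}{n-m}\Big]\Big)^{1/2}\le C\sigma\big(m_0^{-c}+o(1)\big).
$$
Hence
$$
\sum_{i:\ m_i>m_0}\epsilon_i\le C_t\Big(\frac{\lambda_n+\sqrt{\lambda_n}}{1+\sigma}+m_0^{-c}+o(1)\Big).
$$
The first term tends to zero by assumption.

**Step 3: rows with $m_i\le m_0$.** There are at most $m_0$ such rows. If there is one, then $\sigma^2\ge cw_p\ge c/m_0$ for large $n$, so $\theta$ is bounded.

For such a row, Lemma 1 gives $\mathbb E\sum_j(P_i)_{jj}^2\le Cm_0^2/n$. In an orthonormal basis of the range of $P_i$, we can write $P_i\mathbf x_i=\sum_jx_{ij}u_j$. Here $\sum_ju_ju_j^\top=\mathrm{Id}$, and $\max_j|u_j|^2=\max_j(P_i)_{jj}\to0$ in probability. By the Lindeberg CLT, the conditional law of $\mathbf x_i^\top P_i\mathbf x_i$ approaches $\chi^2_{m_i}$ in probability.

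If $i>p_1$, then also $\mathbf x_i^\top Q_i\mathbf x_i/m_i'\to1$ in probability, since $m_i'\ge n/2$. Both statements hold for a Gaussian row as well. So $\epsilon_i\to0$ for each of these rows.

**Step 4: conclusion.** Letting $n\to\infty$ and then $m_0\to\infty$ shows that (7) tends to zero for every $t$. The case $t=0$ gives $\mathbb P(V=0)\to0$.

The variables $(\log V^G-\mu)/\sigma$ are tight. Along any subsequence where they converge in law, $(\log V-\mu)/\sigma$ has the same limit. By Pólya's theorem, it remains to check that every such limit is continuous.

For $k_i\ge2$, the Gaussian-data $L_i$ has the log-concave density proportional to $e^{m_iy/2}(1-e^y)^{k_i/2-1}$ on $y<0$. This covers every $i>p_1$, except $i=2$ when $p_1=1$. If $p\ge3$, the sum of these terms is therefore log-concave with variance at least $c\sigma^2$. A log-concave density with variance $v$ is bounded by $v^{-1/2}$. So $(\log V^G-\mu)/\sigma$ has a uniformly bounded density.

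If $p=2$, then $-n\log V^G\Rightarrow\chi_1^2$ and $\sigma\asymp1/n$, so the limit is again continuous. ∎

*Remark.* The proof treats one row at a time, with constants depending only on $s$ and $\mathbb E|\xi|^s$. So Theorem 2 also holds when different rows have different standardized laws with uniformly bounded $s$th moments. In that case $\rho_t$ is replaced by its supremum over these laws.

## 5. The contribution of large entries

In this section we assume $p\le(1-c_0)n$. We also assume that $\max(\bar F(x),x^{-3})\le\Psi(x)$ for large $x$, where $\Psi$ is regularly varying with index $-\alpha$ and $2<\alpha\le3$. Take $s\in(2,\alpha)$ and put
$$
r=n\Psi(\sqrt n),\qquad \tau=\frac{\xi^2}{n+\xi^2}.
$$
Then $n^{-1/2}\le r\to0$ and $\ell(\tau)=\log(1+\xi^2/n)$. Let $\tau'$ be an independent copy of $\tau$.

Fix $\varepsilon\in(0,1/2)$. For large $n$, formula (1), Karamata's theorem and Potter's bounds give
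$$
\begin{gathered}
\rho_{n/h^2}\le Cr|h|^{s-2}\quad(0<|h|\le1),\qquad \mathbb E\ell(\tau)^k\le C_kr/n\quad(k\ge2),\\
\mathbb E[\ell(\tau)^2;\tau\le\varepsilon]\le C\sqrt\varepsilon\,r/n,\qquad \mathbb P(\tau>\varepsilon)\le C_\varepsilon r/n .
\end{gathered}\tag{11}
$$
Also $\mathbb E\ell(\tau)\le1/n$. By convexity, $\ell(uv)\le u\ell(v)\le\ell(u)\ell(v)$.

Let $I$ be a set of rows and $\mathbf x$ a further row. Define $\tau_{ij}$ and $\tau_j$ from $x_{ij}$ and $x_j$ in the same way as $\tau$, and set
$$
M=M_I=\max_{i\in I,\ j\le n}\tau_{ij}\tau_j,\qquad M_\emptyset=0 .
$$
We write $o_k(b)$ for a random variable whose $L^k$ norm is $o(b)$, uniformly in $I$. For a function $f$ on $[0,1)$, its degenerate Hoeffding kernel is
$$
f^\circ(u,v)=f(uv)-\mathbb Ef(u\tau)-\mathbb Ef(\tau v)+\mathbb Ef(\tau\tau').
$$

**Lemma 3.**

1. $\mathbb E\ell(M)^k\le C_kr^2$ for $k\ge2$, and $\ell(M)=o_k(r)$ for $1\le k<2$.
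2. If $|f|\le C\ell^2$, then $\mathbb E_xf(M)=n|I|\,\mathbb Ef(\tau\tau')+o_1(r^2)$.
3. If $|f|\le C\ell$, then $f(M)=\sum_{i\in I,\,j}f^\circ(\tau_{ij},\tau_j)+o_2(r)$.

*Proof.* Put $\ell_{ij}=\ell(\tau_{ij}\tau_j)$. Call $(i,j)$ *big* if $\tau_{ij}>\varepsilon$ and $\tau_j>\varepsilon$. Let $B$ be the number of big pairs, and let
$$
R_\varepsilon=\sum_{\text{not big}}\ell_{ij}^2+(B-1)_+\sum_{\text{big}}\ell_{ij}^2 .
$$
By (11), $\mathbb EB\le C_\varepsilon r^2$ and
$$
\mathbb ER_\varepsilon\le C\sqrt\varepsilon\,r^2+C_\varepsilon r^3 .
$$
Here two distinct big pairs contribute $O(r^3)$ in total if they share a column, and $O(r^4)$ otherwise. In each part we let $n\to\infty$ and then $\varepsilon\to0$.

**Part 1.** The first claim follows from $\ell(M)^k\le\sum\ell_{ij}^k$. On $\{B=0\}$ we have $\ell(M)^2\le R_\varepsilon$, so $\ell(M)/r\to0$ in probability. This ratio is bounded in $L^2$, which gives the second claim.

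**Part 2.** The sum of all the $\ell_{ij}^2$ except a largest one is at most $R_\varepsilon$. Hence $f(M)=\sum f(\tau_{ij}\tau_j)+o_1(r^2)$. Applying $\mathbb E_x$ to the sum gives independent terms bounded by $C\tau_{ij}^2r/n$. Their total variance is $O(r^3/n)=o(r^4)$.

**Part 3.** Let $h(u,v)=f(uv)1_{\{u,v>\varepsilon\}}$, and let $h^\circ$ be its degenerate kernel. Then
$$
\Big|f(M)-\sum h(\tau_{ij},\tau_j)\Big|^2\le CR_\varepsilon .
$$
For $B=0$ this is clear, and for $B\ge2$ it follows from Cauchy–Schwarz. For $B=1$, either the difference vanishes or the maximum is attained at a pair that is not big.

The marginal $h_1(u)=\mathbb Eh(u,\tau)$ satisfies $|h_1(u)|\le C_\varepsilon\ell(u)r/n$, and $|\mathbb Eh(\tau,\tau')|\le C_\varepsilon r^2/n^2$. Therefore
$$
\Big\|\sum(h-h^\circ)\Big\|_2^2\le Cn^3\,\mathbb E|h_1(\tau)|^2+Cn^4|\mathbb Eh|^2\le C_\varepsilon r^3 .
$$
Finally, the terms of $\sum(f^\circ-h^\circ)$ are orthogonal, so its squared $L^2$ norm is at most $C\sqrt\varepsilon r^2$. ∎

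From now on we use the notation of Section 3 with $P=P_I$. Here $m\asymp n$, and Lemma 1 gives $\mathbb Ed_1^2=\mathbb E\Delta_P\le Cr$.

**Lemma 4.** $\ \mathbb E\big(d_1+\sum_{i\in I}(\tau_{i1}-\mathbb E\tau)\big)^2=o(r)$.

*Proof.* By exchangeability of the columns, the variable has mean zero. We apply Efron–Stein to the independent pairs $(\mathbf x_i,\mathbf x_i^*)$. Fix $i\in I$, and write
$$
\mathbf y=\mathbf x_i,\qquad P^-=P_{I\setminus\{i\}},\qquad \gamma=P^-_{11}-P_{11}\in[0,1].
$$
It is enough to prove
$$
\mathbb E\Big(\frac nm\gamma-\tau_{i1}\Big)^2=o(r/n). \tag{12}
$$
By Tikhomirov's theorem, outside an event of probability $e^{-cn}$ we have $\mathbf y^\top P^-\mathbf y\ge cn$ and
$$
\gamma=\frac{(P^-_{11}y_1+\zeta)^2}{\mathbf y^\top P^-\mathbf y},\qquad \zeta=\sum_{k\ge2}h_ky_k,\qquad h_k=P^-_{1k}.
$$

We first bound the $h_k$. Let $z_1,\dots,z_n$ be the columns of the matrix formed by the rows $I\setminus\{i\}$. The matrix $W=\sum_{j\ne k}z_jz_j^\top$ is independent of $z_k$, and $W\succeq cn\,\mathrm{Id}$ except with probability $e^{-cn}$. In that case the Sherman–Morrison formula gives $|h_k|\le|z_k^\top W^{-1}z_1|$. Also
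$$
|W^{-1}z_1|^2\le\|W^{-1}\|\,z_1^\top W^{-1}z_1\le C/n .
$$
Hence $\sum_{k\ge2}\mathbb E|h_k|^s\le Cn^{1-s/2}\to0$.

Given $P^-$, split each $h_ky_k$ according to whether its absolute value exceeds $\sqrt n$, and centre both parts. Use the fourth moment for the sum of the small parts and the second moment for the sum of the large parts. Since $\sum h_k^2\le1$, (11) yields
$$
\mathbb E\min(1,\zeta^4/n^2)\le\frac C{n^2}+\frac Cn\sum_{k\ge2}\mathbb E\big[h_k^2\rho_{n/h_k^2}\big]\le\frac C{n^2}+\frac{Cr}n\sum_{k\ge2}\mathbb E|h_k|^s=o(r/n).
$$
Outside the exceptional event, $\gamma\le C(\tau_{i1}+\min(1,\zeta^2/n))$. So the event $\{\tau_{i1}\le\varepsilon\}$ contributes at most $(C\sqrt\varepsilon+o(1))r/n$ to (12).

On $\{\tau_{i1}>\varepsilon\}$ we have $y_1^2\ge\varepsilon n$. With $\mathbf y'=(0,y_2,\dots,y_n)$,
$$
\gamma=\frac{(P^-_{11}+\zeta/y_1)^2}{P^-_{11}+2\zeta/y_1+\mathbf y'^\top P^-\mathbf y'/y_1^2}.
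$$
The variables $P^-_{11}-m/n$, $\ \zeta/\sqrt n$ and $(\mathbf y'^\top P^-\mathbf y'-m)/n$ are independent of $y_1$. They tend to zero in probability, by Lemma 1, the bound $\mathbb E\zeta^2\le1$, and (5) with the weak law of large numbers. Hence the bounded variable $\frac nm\gamma-\tau_{i1}$ tends to zero in probability conditionally on $\{\tau_{i1}>\varepsilon\}$. This event has probability $O(r/n)$, so it contributes $o(r/n)$. Letting $\varepsilon\to0$ proves (12). ∎

**Proposition 5.** For $P=P_I$,
$$
\Lambda_P=H_P+\log(1-M_I)+o_2(r), \tag{13}
$$
$$
\mathbb E_x\Lambda_P=-w+n|I|\,\mathbb Eg(-\tau\tau')+o_1(r^2). \tag{14}
$$

*Proof.* **The linear term.** Let $S'=S-x_1^2/n$. It is independent of $x_1$ and tends to $1$ in probability. We have $|Tx_1^2/n-\tau_1|\le2\tau_1\min(1,|S'-1|)$, so the left side has second moment $o(r/n)$. Apply (6), then Lemma 4, then part 3 of Lemma 3 with $f(y)=y$:
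$$
\begin{aligned}
D&=\sum_jd_j(\tau_j-\mathbb E\tau)+o_2(r)\\
&=-\sum_{i\in I,\,j}(\tau_{ij}-\mathbb E\tau)(\tau_j-\mathbb E\tau)+o_2(r)=-M+o_2(r).
\end{aligned}
$$
With Lemma 2 this gives
$$
Z=H-M+o_2(r),\qquad \mathbb E[(1+S)Z^2]\le Cr^2 . \tag{15}
$$

**The nonlinear term.** Call a variable *negligible* if it is both $o_2(r)$ and $o_1(r^2)$. For $K\ge2$, let $g_K(z)=g(\max(z,-1+1/K))$. We claim that
$$
g(Z)1_{\mathcal E}-g_2(H)-g(-M)\quad\text{is negligible.} \tag{16}
$$

Fix $K$. Since $|g_K'(z)|\le C_K\min(1,|z|)$ almost everywhere, (15) shows that $g_K(Z)-g_K(H-M)$ is negligible. The same derivative bound and $g_K(0)=0$ give
$$
|g_K(H-M)-g_K(H)-g_K(-M)|\le C_K|H|M .
$$
This is negligible by Hölder's inequality, $\|H\|_s\le Cr$ and part 1 of Lemma 3. The difference $g_K(H)-g_2(H)$ is negligible because it vanishes for $|H|\le1/2$ and $\mathbb E|H|^s=o(1/n)$. So is $g_K(Z)1_{\mathcal E^c}$, because $|Z|\le n/m\le C$ and $\mathbb P(\mathcal E^c)=o(1/n)$.

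It remains to remove the truncation. On $\mathcal E$, the difference $g(Z)-g_K(Z)$ vanishes unless $S>K/2$ and $|Z|\ge1/2$. In that case it is at most $\log(2S)$ in absolute value. Similarly, $g(-M)-g_K(-M)$ vanishes unless $\ell(M)>\log K$, and it is at most $\ell(M)$ in absolute value. So the absolute values and the squares of both differences are bounded by
$$
\delta_K\big((1+S)Z^2+\ell(M)^3\big),
$$
where $\delta_K\to0$ as $K\to\infty$. This has expectation at most $C\delta_Kr^2$, which proves (16).

Since $\mathbb Eg_2(H)^2\le C\,\mathbb E|H|^s=o(r^2)$, (15) and (16) give (13). By (5), $\mathbb E_xg_2(H)=-w+o_1(1/n)$, and Lemma 2 gives $\mathbb E_xZ=o(1/n)$. Finally $|g(-y)|\le\ell(y)^2$, so (16) and part 2 of Lemma 3 give (14). ∎

Let $I'\subset I$, $P=P_I$, $Q=P_{I'}$ and $\Lambda=\Lambda_P-\Lambda_Q$. The sum in part 3 of Lemma 3 is additive in $I$. Hence (13) gives
$$
\Lambda-(H_P-H_Q)=-\sum_{i\in I\setminus I',\,j}\ell^\circ(\tau_{ij},\tau_j)+o_2(r)=\log(1-M_{I\setminus I'})+o_2(r). \tag{17}
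$$

**Proposition 6.** Suppose $\bar F(x)=O(x^{-3})$ and $p\le(1-c_0)n$. For each fixed $\theta$,
$$
\mathbb Ee^{\mathrm i\theta\log V}=\mathbb Ee^{\mathrm i\theta\log V^G}\exp\{nN\,\mathbb Ef_\theta(\tau\tau')\}+o(1).
$$

*Proof.* Take $\Psi(x)=Cx^{-3}$, so that $r^2\asymp1/n$. Fix $i>p_1$ and use the notation of Section 4. By (17), $\Lambda=H+J+o_2(r)$. Here $J=\log(1-M)$, and $M$ is formed from the $k_i$ rows in earlier blocks. We have
$$
e_\theta(H+J)=e_\theta(H)+e_\theta(J)-1+(e^{\mathrm i\theta H}-1)(e^{\mathrm i\theta J}-1).
$$
The last term is $o_1(1/n)$, by Hölder's inequality and part 1 of Lemma 3. Also $e_\theta(\Lambda)-e_\theta(H+J)=o_1(1/n)$, by the derivative bound on $e_\theta$.

Apply part 2 of Lemma 3 to $e_\theta(J)-1$, and (14) to $\mathbb E_x\Lambda$. The terms containing $\mathrm i\theta\log(1-\tau\tau')$ cancel, leaving
$$
\mathbb E_xe^{\mathrm i\theta\Lambda}=\mathbb E_xe^{\mathrm i\theta H}-\mathrm i\theta\Big(\frac1m-\frac1{m'}\Big)+nk_i\,\mathbb Ef_\theta(\tau\tau')+o_1(1/n).
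$$
For a Gaussian row, $\eta\le3(\Delta_P+\Delta_Q)/n=o_1(1/n)$. So by (8) and (9), the first two terms on the right equal $(m/m')^{-\mathrm i\theta}\varphi_i+o_1(1/n)$. They also equal $1+O(1/n)$, and the third term is $O(1/n)$. Therefore
$$
\mathbb E_xe^{\mathrm i\theta L_i}=\varphi_i\exp\{nk_i\,\mathbb Ef_\theta(\tau\tau')\}+o_1(1/n).
$$
This also holds for $i\le p_1$, where $k_i=0$. The deterministic factors have modulus at most one, because $\operatorname{Re}f_\theta\le0$. Conditioning row by row as in (7) completes the proof. ∎

## 6. Proof of Theorem 3

In all three parts we can choose $\Psi\asymp\bar F$. Then $\Theta_n\asymp nr^2$.

By regular variation, $\mathbb P(\tau>u)/\bar F(\sqrt n)\to\Pi_\alpha((u,1))$. The bounds (11) control the contributions from $\tau$ near $0$ and near $1$. Thus, for continuous $f$ with $|f|\le C\ell^2$,
$$
nN\,\mathbb Ef(\tau\tau')=(\mathcal I_\alpha(f)+o(1))\,\Theta_n . \tag{18}
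$$
For Gaussian data the $L_i$ are independent. They have mean $\log(m_i/m_i')+O(1/m_i)$ and fourth central moment $O(m_i^{-2})$.

**Part (a).** By (3), $\sigma^2\asymp N/n^2\asymp1$. Lyapunov's theorem gives $\log V^G-\mu\Rightarrow\mathcal N(0,\sigma_\infty^2)$. Since $\Theta_n\to\nu\beta^2$, the claim follows from Proposition 6 and (18). The Lévy measure of the limit is the image of $\nu\beta^2\,\Pi_3\otimes\Pi_3$ under $(u,v)\mapsto\log(1-uv)$. It is nonzero, so the limit is not Gaussian.

**Part (b).** Now $\Theta_n\to\infty$. Define
$$
U=\sum_{j=1}^nU_j,\qquad U_j=-\sum_{\substack{i<i'\\ \text{in different blocks}}}\ell^\circ(\tau_{ij},\tau_{i'j}).
$$

*A CLT for $U$.* The $U_j$ are i.i.d. and centred. We have $\mathbb E\ell^\circ(\tau,\tau')^2=\mathbb E\ell(\tau\tau')^2+O(r/n^3)$. So orthogonality and (18) give $\operatorname{Var}U\sim v_\alpha\Theta_n$.

Also $|\ell^\circ(u,v)|\le(\ell(u)+1/n)(\ell(v)+1/n)$. A term in the expansion of $\mathbb EU_1^4$ vanishes unless each of its row indices occurs at least twice. For $k\in\{2,3,4\}$, there are $O(n^k)$ such terms with $k$ distinct rows, and each is $O((r/n)^k)$ by (11). Hence $n\mathbb EU_1^4\le Cnr^2=o(\Theta_n^2)$. Lyapunov's theorem gives $U/\sqrt{v_\alpha\Theta_n}\Rightarrow\mathcal N(0,1)$.

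*The remainder.* For a matrix $Y$, let $\Phi(Y)$ be the sum of $\log\max(\lambda,1)$ over the eigenvalues $\lambda$ of $YY^\top$. Put
$$
\Xi=\Phi(X)-\sum_a\Phi(X^{(a)})-U,\qquad b_n=\mathbb E\Xi .
$$
On $\mathcal G=\{XX^\top\succeq\mathrm{Id}\}$ we have $\Xi=\log V-U$. By Tikhomirov's theorem, $\mathbb P(\mathcal G^c)\le e^{-cn}$.

Fix a row $\mathbf x=\mathbf x_i$. Let $I$ consist of all other rows, and $I'$ of the other rows in its block. Let $P=P_I$ and $Q=P_{I'}$ have ranks $m$ and $m'$. Let $\Xi_i$ be the expression $\Xi$ computed without row $i$, plus $\log(m/m')$. On $\mathcal G$,
$$
\Xi-\Xi_i=\log\frac{\mathbf x^\top P\mathbf x/m}{\mathbf x^\top Q\mathbf x/m'}+\sum_{i'\in I\setminus I',\,j}\ell^\circ(\tau_{i'j},\tau_{ij}).
$$
The logarithm equals $\Lambda_P-\Lambda_Q$ on $\mathcal E_P\cap\mathcal E_Q$. On the rest of $\mathcal G$, both quantities are $O(\log(n+|\mathbf x|^2))$, since $1\le\mathbf x^\top P\mathbf x\le\mathbf x^\top Q\mathbf x\le|\mathbf x|^2$. That event has probability $O(n^{-s/2})$, so by Hölder's inequality the discrepancy is $o_2(n^{-1/2})$. The event $\mathcal G^c$ contributes negligibly, because the fourth moments of $\Xi$ and $\Xi_i$ grow at most polynomially.

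Now (17) gives $\mathbb E(\Xi-\Xi_i)^2=O(1/n)+o(r^2)$. By Efron–Stein, $\operatorname{Var}\Xi=O(1)+o(nr^2)=o(\Theta_n)$. This proves the CLT.

*The centring.* With probability tending to one,
$$
\log V=\sum_{i>p_1}\big(\log(m_i/m_i')+\Lambda_{P_i}-\Lambda_{Q_i}\big).
$$
The deterministic terms sum to $\mu+O(1)$. By (14) and (18), the conditional means of the other terms sum to $-a_\alpha\Theta_n+o_1(\Theta_n)$. By (13), the remaining martingale has variance $O(nr^2)=O(\Theta_n)$. Hence
$$
\log V=\mu-a_\alpha\Theta_n+o_{\mathbb P}(\Theta_n). \tag{19}
$$
Comparing with the CLT gives the stated form of $b_n$. The proof of (19) needs only $N\asymp n^2$, not convergence of $N/n^2$.

**Part (c).** Since $N\le n(p-p_1)$, we have $p-p_1\ge cn$. Thus $\sigma^2\sim2\log n$ by (3), and $\lambda_n=O(\sigma)$ by (1). Also $\Theta_n/\sigma\to\nu\beta^2/2$.

Fix a small $\varepsilon>0$, and split $\sum L_i$ after row $p'=\lfloor(1-\varepsilon)n\rfloor$. Centre each part by its mean under Gaussian data, and divide by $\sigma$.

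The first $p'$ rows form a design with $N-O(\varepsilon n^2)$ pairs of rows in different blocks. By (19), the first part equals $-a_3\nu\beta^2/2+O(\varepsilon)+o_{\mathbb P}(1)$.

For the second part, $\sum_{i>p'}w_i(m_i/n)^{1/4}\le C\varepsilon^{1/4}$. So (10) and Steps 2 and 3 of Section 4 give $\limsup_n\sum_{i>p'}\epsilon_i\le C_t\varepsilon^{1/4}$. Under Gaussian data this part converges to $\mathcal N(0,1)$, by Lyapunov's theorem. Its characteristic function is therefore within $C_t\varepsilon^{1/4}+o(1)$ of $e^{-t^2/2}$. Letting $\varepsilon\to0$ proves (c). ∎

## 7. Necessity in Theorem 1

Here we assume only $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Suppose $\limsup x^3\bar F(x)>0$. We show that universality fails for the design with $p=\lfloor n/2\rfloor$ blocks of size one. For this design,
$$
N\sim n^2/8,\qquad \sigma=O(1),\qquad \mu=\sum_i\log(m_i/n)+O(1).
$$

**Case 1: $\limsup x^3\bar F(x)<\infty$.** For a large constant $K$, we have $\mathbb P(\sqrt n<|\xi|\le K\sqrt n)\ge cn^{-3/2}$ along a subsequence. So with probability at least $c^2n^{-3}$, the variable $\ell(\tau\tau')$ lies in a fixed compact subset of $(0,\infty)$.

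For a small fixed $\theta>0$, it follows that $nN\operatorname{Re}\mathbb Ef_\theta(\tau\tau')\le-c'<0$, while $|\mathbb Ee^{\mathrm i\theta\log V^G}|\ge1/2$. By Proposition 6, the two characteristic functions stay apart. Since $\log V^G-\mu$ is tight, $\mathrm{Kol}_n(\pi)$ cannot tend to zero.

**Case 2: $\limsup x^3\bar F(x)=\infty$.** Let $\mathbf u_i=\mathbf x_i/|\mathbf x_i|$, with $0/0=0$. Put $Y_i=n\,\mathbf u_i^\top P_i\mathbf u_i/m_i$, so that $V=\prod_i(m_i/n)\prod_iY_i$.

The exponential bound on $\mathbb P(S<1/2)$ from Lemma 2 needs only finite variance. Hence $\mathbb E(\sum_ju_{ij})^2\le2+n\,\mathbb P(S<1/2)\le C$. By exchangeability, $|\mathbb Eu_{i1}u_{i2}|\le C/n^2$. Since $|\sum_{j\ne k}(P_i)_{jk}|\le n$, we get $\mathbb E_xY_i\le1+C/n$. Therefore $\prod_i\frac{1+Y_i}2$ has bounded expectation.

For $y\ge0$ we have $y\le(\frac{1+y}2)^2$, and for $y\le1/2$ this holds with an extra factor $8/9$ on the right. With $B=\#\{i:Y_i\le1/2\}$, we conclude that
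$$
\prod_iY_i\le(8/9)^B\,O_{\mathbb P}(1). \tag{20}
$$

Say that row $i$ has a *spike* at $j$ if $u_{ij}^2\ge0.99$. This happens if $x_{ij}^2>200n$ and the other squares in the row sum to at most $2n$. A row has at most one spike, so by Markov's inequality it has one with probability at least $\frac12n\bar F(\sqrt{200n})$.

Along a subsequence, $n^{3/2}\bar F(\sqrt{200n})\to\infty$. There the number of rows with a spike, divided by $\sqrt n$, tends to infinity in probability. The spike locations are independent and uniform. By the birthday problem, the number of rows that repeat an earlier location tends to infinity in probability.

For each such row, $\mathbf u_i$ lies within distance $0.2$ of the line through an earlier row, so $Y_i\le0.08$. Thus $B\to\infty$ in probability, and (20) gives $\log V-\mu\to-\infty$ in probability. Since $\log V^G-\mu$ is tight, $\mathrm{Kol}_n(\pi)\to1$ along the subsequence. ∎
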